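\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\head}[1]{\par\medskip\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\emph{Proof.}\ }

\begin{document}

\title{Universal coefficients for overconvergent cohomology\\
without Riesz theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hansen's universal coefficients theorem for
overconvergent cohomology, including its Hecke equivariance and its boundary
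and compactly supported forms. The only analytic step is to write a polynomial
in a controlling operator, with constant term one, as an automorphism plus an
operator of finite rank. Fredholm determinants and Riesz theory play no role,
and it suffices to assume that homology, rather than a chain complex, has a
slope decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and results}

Overconvergent cohomology, invented by Stevens \cite{St} and developed by
Ash--Stevens \cite{AS} and Urban \cite{Ur}, extends the theory of $p$-adic
families of modular forms to general reductive groups. One takes the cohomology
of a locally symmetric space with coefficients in a module of distributions
varying over weight space, and cuts out finite pieces by bounding the slope of
a Hecke operator at $p$. These pieces usually occupy several degrees, so their
formation need not commute with specializing the weight. Hansen \cite{H1,H2}
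measured the failure by two spectral sequences, on which his and Newton's
results about the dimensions of eigenvarieties rest. We give a more elementary
construction of these sequences.

We begin with the notation; full definitions are in \S2. Let $G/\Q$ be a
connected reductive group split at $p$, let $I\subset G(\Q_p)$ be an Iwahori
subgroup, and let $K^p$ be a tame level with $K=K^pI$ neat. Let $\Omega$ be a
connected affinoid open in weight space, with coordinate ring $R=A(\Omega)$.
Attached to $\Omega$ are a module $\cA_\Omega$ of locally analytic functions
and its continuous $R$-linear dual $\cD_\Omega$. For a Zariski closed subspace
$\Sigma\subseteq\Omega$, not necessarily reduced, put
$\cD_\Sigma=\cD_\Omega\otimes_RA(\Sigma)$. The commutative Hecke algebra
$\T(K^p)$ acts on the homology and cohomology of the Shimura manifold of level
$K$ with these coefficients.

A controlling operator $U_t\in\T(K^p)$ lifts to an endomorphism $\tilde U$ of a
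Borel--Serre complex $C_\bullet(K^p,\cA_\Omega)$, which computes
$H_*(K^p,\cA_\Omega)$. For $h\in\Q_{\geq0}$, the triple $(U_t,\Omega,h)$ is a
\emph{slope datum} if this complex has a slope-$\leq h$ decomposition for
$\tilde U$. In statements involving the boundary, the complex is understood to
come from a triangulation of the Borel--Serre compactification, with $\tilde U$
preserving the boundary subcomplex, as is implicit in \cite[\S3.1]{H1}. The
following is Theorem 1.1 of \cite{H1}.

\head{Theorem 1.1 (Hansen).}{\itshape Let $(U_t,\Omega,h)$ be a slope datum and
$\Sigma\subseteq\Omega$ a Zariski closed subspace.

i. The module $H^*(K^p,\cD_\Sigma)$ has a slope-$\leq h$ decomposition. There
are convergent spectral sequences of $\T(K^p)$-modules
\begin{align*}
E_2^{i,j}&=\Ext_R^i\bigl(H_j(K^p,\cA_\Omega)_{\leq h},A(\Sigma)\bigr)
 \Rightarrow H^{i+j}(K^p,\cD_\Sigma)_{\leq h},\\
E_2^{i,j}&=\Tor^R_{-i}\bigl(H^j(K^p,\cD_\Omega)_{\leq h},A(\Sigma)\bigr)
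 \Rightarrow H^{i+j}(K^p,\cD_\Sigma)_{\leq h},
\end{align*}
lying in the first and second quadrants respectively.

ii. The same holds for Borel--Moore homology and compactly supported
cohomology, and for boundary homology and cohomology. The natural maps among
the three theories are induced by $\T(K^p)$-equivariant morphisms of spectral
sequences.\par}
\medskip

We deduce this from a statement that involves no choice of complex. Write
$(H^?_*,H_?^*)$ for any of the pairs $(H_*,H^*)$,
$(H^\partial_*,H_\partial^*)$ and $(H_*^{\BM},H_c^*)$.

\head{Theorem 1.2.}{\itshape Suppose that $H^?_*(K^p,\cA_\Omega)$ has a
slope-$\leq h$ decomposition for $U_t$, and let $M$ be a finite $R$-module.
Then $H_?^*(K^p,\cD_\Omega\otimes_RM)$ has a slope-$\leq h$ decomposition, and
there are convergent spectral sequences of $\T(K^p)$-modules
\begin{align*}
E_2^{i,j}&=\Ext_R^i\bigl(H^?_j(K^p,\cA_\Omega)_{\leq h},M\bigr)
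 \Rightarrow H_?^{i+j}(K^p,\cD_\Omega\otimes_RM)_{\leq h},\\
E_2^{i,j}&=\Tor^R_{-i}\bigl(H_?^j(K^p,\cD_\Omega)_{\leq h},M\bigr)
 \Rightarrow H_?^{i+j}(K^p,\cD_\Omega\otimes_RM)_{\leq h}.
\end{align*}
If the hypothesis holds for two of the theories, the natural map between them
is induced by $\T(K^p)$-equivariant morphisms of these sequences.\par}
\medskip

The hypothesis is just what one needs to write down the first $E_2$ page.

Here is the idea of the proof. Resolving $M$ gives two purely algebraic
spectral sequences with the desired $E_2$ pages. Their abutments are the
cohomology of $\mathbf{R}\!\Hom_R(\cA_\Omega,M)$ and of
$\cD_\Omega\otimes_R^{\mathbf L}M$, whereas we want that of
$\cD_\Omega\otimes_RM$. We make no attempt to compute the two discrepancies.
Each is the value at $\cA_\Omega$ of a linear functor which vanishes on $R$,
and such a functor kills all operators of finite rank. On the other hand, if
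$q$ is a polynomial with $q(0)=1$, truncating Taylor series shows that
$q(\tilde U)$ is an automorphism plus an operator of finite rank. So $q(U_t)$
is invertible on the cohomology of both discrepancies, and they disappear on
passing to slope $\leq h$.

\subsection{The relation to earlier proofs}

The proof in \cite{H1} works with the slope-$\leq h$ subcomplex of a complex of
Banach modules. Fredholm determinants and the Riesz theory of Serre, Coleman
and Buzzard \cite{Se,Co,Bu} show that this subcomplex is projective and
independent of the radius of analyticity. One then passes to direct and inverse
limits over the radius, identifies $\cD_\Sigma$ with a module of continuous
functionals, and builds a Hecke action up to homotopy on the subcomplex
\cite[Proposition 2.1.2, \S\S2.3, 2.4, 3.1]{H1}.

The closest argument to ours is Hansen's later one \cite[Theorem 3.3.1]{H2}. It
obtains Hecke equivariance by forming an algebraic hypercohomology spectral
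sequence first and taking its slope-$\leq h$ part afterwards, and we borrow
that idea. The abutment is still identified there through slope decompositions
of Borel--Serre complexes. Johansson and Newton \cite{JN} derive a Tor sequence
over more general bases from a complex of finite projective modules, and
Hansen's argument is adapted to other settings in \cite[\S5.3]{BW} and
\cite{Mc}.

In our proof, Lemma 3.1.1 and Proposition 3.1.2 replace all of this analysis.
We never need to know that a slope subcomplex is projective, that a slope
projector is continuous, that a coefficient module is flat, or that continuous
duality commutes with base change. Apart from textbook algebra, we quote only
the constructions needed to state the theorem. That every weight lies in some
slope datum is a separate result of Fredholm theory, which is not part of
Theorem 1.1 and which we do not reprove.

Splitting a compact operator into a small part and a part of finite rank is a
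classical device, and inverting operators modulo finite rank is the point of
view of Atkinson's theorem \cite{At}. Tarrach \cite{Ta}, extending a theorem of
Emerton \cite[Proposition 2.2.6]{Em}, uses finite rank approximation to obtain
finiteness results from overconvergent homology without slope decompositions.
The formalism of \S2.3 is due to Ash and Stevens \cite{AS}. Our contribution is
to apply the classical device to the functors that measure the failure of
universal coefficients.

\subsection*{Notation and terminology}

Since $\Omega$ is smooth and connected, $R$ is a Noetherian domain. We give it
the supremum norm. A \emph{finite} module is a finitely generated one. From now
on we write $\cA,\cD,\T,U$ for $\cA_\Omega,\cD_\Omega,\T(K^p),U_t$, and we omit
$K^p$ from the notation for homology and cohomology.

\section{Background material}

This section recalls the setting of \cite{AS,H1} and contains nothing new.

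\subsection{Coefficient modules}

Let $B=TN$ be a Borel subgroup of $G_{\Q_p}$ compatible with $I$. Let $\Lambda$
be the monoid of $t\in T(\Q_p)$ with $v_p(\alpha(t))\leq0$ for all positive
roots $\alpha$, and put $\Delta=I\Lambda I$. The algebra $\T$ is generated by
the operators $U_t=[ItI]$ for $t\in\Lambda$ and by the spherical Hecke
operators away from $p$. One calls $U_t$ \emph{controlling} if
$v_p(\alpha(t))<0$ for all positive roots. Fix such a $t$.

Identify $N(\Z_p)$ with $\Z_p^d$ by means of the root subgroups. Let $\bA^s$ be
the Banach $R$-module of functions $\varphi:\Z_p^d\to R$ such that
$\varphi(a+p^sy)\in R\langle y_1,\dots,y_d\rangle$ for every $a\in\Z_p^d$. The
norm $\|\varphi\|_s$ is the largest Gauss norm of these series; the Gauss norm
depends only on $a$ modulo $p^s$. Put $\cA=\varinjlim_s\bA^s$, with the locally
convex inductive limit topology. Thus a linear map out of $\cA$ is continuous
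when it is so on every $\bA^s$.

Let $s_0=s[\Omega]$ be the level at which the tautological character
$T(\Z_p)\to R^\times$ becomes analytic. For $s\geq s_0$, the Iwahori
decomposition identifies $\bA^s$ with the $s$-analytic induction of this
character to $I$. The resulting actions of $I$ extend to compatible left
actions of $\Delta$ by bounded $R$-linear operators, in which $t$ sends
$\varphi$ to a fixed unit multiple of $n\mapsto\varphi(t^{-1}nt)$. The
continuous dual $\cD$ of $\cA$ carries the dual right action.

For $X=\cA^{\oplus r}$ write $X^s=(\bA^s)^{\oplus r}$. Call an $R$-linear
endomorphism of $X$ \emph{improving} if it maps $X^{s+1}$ boundedly into $X^s$
for every $s\geq s_0$. The map $n\mapsto t^{-1}nt$ multiplies the coordinate
indexed by $\alpha$ by $\alpha(t)^{-1}\in p\Z_p$. Hence every element of $ItI$
is improving on $\cA$.

\subsection{Shimura manifolds and their cohomology}

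\subsubsection*{Adelic complexes and Hecke operators}

Let $\overline D$ be the Borel--Serre partial compactification of
$G(\mathbf R)/K_\infty^\circ A_G(\mathbf R)$, where $K_\infty$ is a maximal
compact subgroup and $A_G$ is the maximal $\Q$-split central torus. Give
$G(\mathbb A_f)$ the discrete topology and put
\[
\mathcal Y=G(\Q)\backslash\bigl(\overline D\times G(\mathbb A_f)\bigr).
\]
The neat group $K$ acts freely on $\mathcal Y$. By \cite{BS}, the quotient
$\overline Y=\mathcal Y/K$ is a compact manifold with corners whose interior is
the Shimura manifold, and the pair $(\overline Y,\partial\overline Y)$ has a
finite triangulation.

Let $Z$ and $Z^\partial$ be the singular chain complexes of $\mathcal Y$ and
$\partial\mathcal Y$, and let $Z^{\BM}$ be the cone of $Z^\partial\to Z$. We
have maps of complexes of right $G(\mathbb A_f)$-modules
\begin{equation}\label{tri}
Z^\partial\longrightarrow Z\longrightarrow Z^{\BM}\longrightarrow Z^\partial[1].
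\end{equation}
Let $V$ be a left and $W$ a right $R[\Delta]$-module, and let
$G(\mathbb A_f^p)$ act trivially on both. Then $H^?_*(V)$ is the homology of
$Z^?\otimes_KV$, and $H_?^*(W)$ is the cohomology of $\Hom_K(Z^?,W)$. The
algebra $\T$ acts on these complexes themselves: a double coset
$\coprod_\ell K\delta_\ell$ acts by
\[
\sigma\otimes v\mapsto\sum_\ell\sigma\delta_\ell^{-1}\otimes\delta_\ell v,
\qquad
\phi\mapsto\Bigl(\sigma\mapsto\sum_\ell\phi(\sigma\delta_\ell^{-1})\delta_\ell\Bigr).
\]
By these formulas, for any $R$-module $J$ the adjunction
\begin{equation}\label{adj}
\Hom_K\bigl(Z^?,\Hom_R(V,J)\bigr)=\Hom_R(Z^?\otimes_KV,J)
\end{equation}
is $\T$-equivariant.

\subsubsection*{Finite models}

A \emph{finite model} of $Z^?$ is a bounded complex $L^?$ of finite free
$\Z[K]$-modules, together with $K$-linear chain maps $f:L^?\to Z^?$ and
$g:Z^?\to L^?$ which are inverse up to $K$-linear homotopy.

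Lift a finite triangulation of $(\overline Y,\partial\overline Y)$ to
$\mathcal Y$. Its simplicial chains give finite models $L^\partial\subset L$,
with $f$ the inclusion and $L^\partial$ spanned by part of a basis of $L$. We
can arrange that $g$ restricts to the corresponding map
$Z^\partial\to L^\partial$. Indeed, the inclusions
$L^\partial\subset Z^\partial$ and $L+Z^\partial\subset Z$ have quotients which
are free, acyclic and bounded below, so both split, and the two retractions
combine to give $g$. This is the choice meant in Theorem 1.1.ii. The cone of
$L^\partial\to L$ is a finite model of $Z^{\BM}$.

Given a finite model, put $C^?_\bullet=L^?\otimes_K\cA$; for $?$ empty this is
the Borel--Serre complex of the introduction. Transporting $U$ by $f$ and $g$
gives chain maps $\tilde U$ of $L^?\otimes_KV$ and $\Hom_K(L^?,W)$ which induce
$U$ on homology and cohomology. To make them explicit, take a basis $(e_a)$ of
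$L_j^?$ and write
\[
KtK=\coprod_\ell K\delta_\ell,\qquad
g\bigl(f(e_a)\delta_\ell^{-1}\bigr)=\sum_be_b\kappa_{ab\ell},\qquad
u_{ba}=\sum_\ell\kappa_{ab\ell}\delta_\ell,
\]
with $\kappa_{ab\ell}\in\Z[K]$. Then, for all $V$ and $W$,
\begin{equation}\label{mat}
\tilde U(e_a\otimes v)=\sum_be_b\otimes u_{ba}v,\qquad
(\tilde U\phi)(e_a)=\sum_b\phi(e_b)u_{ba}.
\end{equation}
Each $u_{ba}$ is an integer combination of elements of $KtK$. So $\tilde U$ is
improving on $C_j^?\simeq\cA^{\oplus r}$.

\subsubsection*{Complexes of coefficients}

For a complex $W^\bullet$ of right $R[\Delta]$-modules, let $H_?^*(W^\bullet)$
be the cohomology of the direct sum total complex of $\Hom_K(Z_j^?,W^i)$.
Filtering by $i$ gives a spectral sequence of $\T$-modules
\begin{equation}\label{hyp}
E_1^{i,j}=H_?^j(W^i)\Rightarrow H_?^{i+j}(W^\bullet),
\end{equation}
natural in $W^\bullet$ and with respect to the maps \eqref{tri}. The maps $f,g$
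and their homotopies preserve $i$, so replacing $Z^?$ by $L^?$ changes neither
the pages from $E_1$ on nor the filtered abutment. Since $L^?$ is bounded,
\eqref{hyp} stabilizes at a finite page and converges with a finite filtration
in each degree.

\subsection{Slope decompositions}

Put
\[
S=\bigl\{1+c_1x+\dots+c_mx^m\in R[x]\ :\ m\geq0,\ |c_i|\leq p^{hi}\bigr\}.
\]
These are the polynomials $Q^*$ of slope $\leq h$ of \cite{AS}, divided by
their constant terms. We use only that $S$ is a multiplicative subset of
$1+xR[x]$, so the precise convention for slopes is immaterial.

Let $V$ be an $R[x]$-module; in practice $x$ acts as $U$ or $\tilde U$. A
\emph{slope-$\leq h$ decomposition} is a splitting $V=V_{\leq h}\oplus V_{>h}$
of $R[x]$-modules in which $V_{\leq h}$ is finite over $R$ and $S$-torsion, and
every element of $S$ is bijective on $V_{>h}$. If there is one, we say that $V$
\emph{decomposes}. We say that $V$ has \emph{infinite slope} if every element
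of $1+xR[x]$ is bijective on it. Such a module decomposes, with $V_{\leq h}=0$.

\head{Lemma 2.3.1 (Ash--Stevens).}{\itshape

a) $V$ decomposes if and only if $V\to S^{-1}V$ is surjective with kernel
finite over $R$.

b) The modules which decompose are closed under kernels, cokernels and
extensions, and $V\mapsto V_{\leq h}$ is an exact functor on them.\par}

\pf a) If $V$ decomposes, the map is the projection onto $V_{>h}$. Conversely,
let $P$ be its kernel and choose $q\in S$ killing $P$. Since $q$ is bijective
on $V/P$, we have $V=P\oplus qV$, and $qV\simeq S^{-1}V$.

b) If $V$ and $W$ decompose, choose $q\in S$ killing $V_{\leq h}$ and
$W_{\leq h}$. In both modules the two summands are the kernel and image of $q$.
So every $R[x]$-linear map $V\to W$ respects the summands, which gives
everything except closure under extensions. That follows from a), the exactness
of localization and the snake lemma. $\square$
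\medskip

In particular, if two of the three families of terms in a long exact sequence
decompose, so does the third. Likewise, if the terms of the $E_2$ page of
\eqref{hyp} decompose, so do those of the later pages and of the abutment, and
their slope-$\leq h$ parts form a convergent spectral sequence. It is again a
spectral sequence of $\T$-modules, because $\T$ commutes with $U$.

\section{Proofs of the main results}

\subsection{Controlling operators modulo finite rank}

Let $\mathscr C$ be the category of the modules
$\cA^{\oplus r}\oplus R^{\oplus m}$, for $r,m\geq0$, and continuous $R$-linear
maps. A morphism has \emph{finite rank} if it factors in $\mathscr C$ through
some $R^{\oplus m}$.

\head{Lemma 3.1.1.}{\itshape Let $u$ be an improving endomorphism of
$X=\cA^{\oplus r}$, and let $q\in1+xR[x]$. Then $q(u)$ is the sum of an
automorphism of $X$ in $\mathscr C$ and a morphism of finite rank.\par}

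\pf Write $q(u)=1-v$, so that $v$ is improving. Put $s=s_0+1$, and fix
representatives $a$ for $\Z_p^d/p^s\Z_p^d$. For $\varphi\in\cA$, let
$\pi_n\varphi\in\bA^s$ be the function given on $a+p^s\Z_p^d$ by the terms of
total degree $<n$ in the Taylor series of $\varphi$ at $a$. Each Taylor
coefficient is a continuous functional on $\cA$, so $\pi_n$ has finite rank.
Passing from $\varphi(a+p^{s-1}y)$ to $\varphi(a+p^sy)$ multiplies the
coefficients of total degree $m$ by $p^m$. Hence
\[
\|(1-\pi_n)\varphi\|_s\leq p^{-n}\|\varphi\|_{s-1}
\qquad(\varphi\in\bA^{s-1}).
\]
Let $\pi_n$ act on $X$ coordinatewise, and put $w=(1-\pi_n)v$. As
$v:X^s\to X^{s-1}$ is bounded, we may choose $n$ so that $w$ has norm $<1$ on
$X^s$.

For $s'\geq s$, the operator $w$ maps $X^{s'+1}$ boundedly into $X^{s'}$. So
$w^k$ maps $X^{s+k}$ boundedly into $X^s$, and $\sum_{m\geq0}w^m$ converges in
operator norm on every $X^{s+k}$. Thus $1-w$ is an automorphism of $X$ in
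$\mathscr C$, and $q(u)=(1-w)-\pi_nv$. $\square$
\medskip

Let $\cE$ be a contravariant $R$-linear functor from $\mathscr C$ to cochain
complexes of $R$-modules. By functoriality, $\cE(\cA)$ is a complex of right
$R[\Delta]$-modules.

\head{Proposition 3.1.2.}{\itshape If $\cE(R)$ is acyclic, then
$H_?^*(\cE(\cA))$ has infinite slope.\par}

\pf Compute this cohomology with a finite model $L^?$, and filter the total
complex by the degree $j$ in $L^?$. The filtration is finite and stable under
$\tilde U$. Up to shift, its graded pieces are the complexes
\[
\Hom_K\bigl(L_j^?,\cE(\cA)\bigr)=\cE(C_j^?).
\]
By \eqref{mat}, the operator $\tilde U$ on the left is $\cE(\tilde U)$ on the
right.

Let $q\in1+xR[x]$. By Lemma 3.1.1, on $C_j^?$ we have
$q(\tilde U)=\gamma+\beta$ with $\gamma$ an automorphism and $\beta$ of finite
rank. Then $\cE(\gamma)$ is an automorphism, while $\cE(\beta)$ factors through
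an acyclic complex $\cE(R)^{\oplus m}$ and so vanishes on cohomology. Hence
$q(\tilde U)$ is a quasi-isomorphism on each graded piece. By the five lemma it
is one on the total complex. $\square$

\subsection{Proof of Theorem 1.2}

Choose an injective resolution $M\to J^\bullet$ and a resolution
$F^\bullet\to M$ by finite free $R$-modules, the latter in degrees $\leq0$.
Write $X^\vee$ for the continuous $R$-linear dual of $X\in\mathscr C$. There
are natural maps of complexes
\begin{equation}\label{cmp}
X^\vee\otimes_RF^\bullet\longrightarrow X^\vee\otimes_RM
\longrightarrow\Hom_R(X,J^\bullet),
\end{equation}
where $\otimes$ and $\Hom$ are purely algebraic, and the second map sends
$\mu\otimes m$ to $\xi\mapsto\mu(\xi)m\in M\subset J^0$. For $X=R$ these are
the quasi-isomorphisms $F^\bullet\to M\to J^\bullet$. So Proposition 3.1.2
applies to the cone of either map. Taking $X=\cA$, we get $\T$-equivariant maps
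\begin{equation}\label{cmp2}
H_?^*(\cD\otimes_RF^\bullet)\longrightarrow H_?^*(\cD\otimes_RM)
\longrightarrow H_?^*\bigl(\Hom_R(\cA,J^\bullet)\bigr),
\end{equation}
each lying in a long exact sequence whose third terms have infinite slope.
Lemma 2.3.1 now gives:
\begin{itemize}
\item[$(*)$] \emph{If one of the three graded modules in \eqref{cmp2}
decomposes in every degree, then all three do, and both maps are isomorphisms
on the slope-$\leq h$ parts.}
\end{itemize}

\paragraph*{The Ext spectral sequence}
Apply \eqref{hyp} to $W^\bullet=\Hom_R(\cA,J^\bullet)$. By \eqref{adj} and the
injectivity of $J^i$, we have $E_1^{i,j}=\Hom_R(H_j^?(\cA),J^i)$ as
$\T$-modules. Therefore
\[
E_2^{i,j}=\Ext_R^i\bigl(H_j^?(\cA)_{\leq h},M\bigr)\oplus
          \Ext_R^i\bigl(H_j^?(\cA)_{>h},M\bigr).
\]
The first summand is finite over $R$ and killed by an element of $S$, and every
element of $S$ is bijective on the second. So this is a slope-$\leq h$
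decomposition. By \S2.3 the abutment decomposes, and the slope-$\leq h$ parts
form a convergent spectral sequence of $\T$-modules. By $(*)$, the module
$H_?^*(\cD\otimes_RM)$ decomposes, and its slope-$\leq h$ part is the abutment
of that sequence.

\paragraph*{The Tor spectral sequence}
Apply \eqref{hyp} to $W^\bullet=\cD\otimes_RF^\bullet$. Since $F^i$ is finite
free, $E_1^{i,j}=H_?^j(\cD)\otimes_RF^i$, and so
\[
E_2^{i,j}=\Tor^R_{-i}\bigl(H_?^j(\cD),M\bigr).
\]
The previous paragraph, applied with $M=R$, shows that $H_?^j(\cD)$ decomposes.
As before it follows that $E_2^{i,j}$ decomposes, with slope-$\leq h$ part
$\Tor^R_{-i}(H_?^j(\cD)_{\leq h},M)$. Pass to slope-$\leq h$ parts, and
identify the abutment by $(*)$.

\paragraph*{The morphisms between the spectral sequences}
Use the same $J^\bullet$ and $F^\bullet$ for all three theories. Then
\eqref{adj}, \eqref{hyp} and \eqref{cmp2} are natural with respect to the maps
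\eqref{tri}, and the induced maps commute with $\T$. Between two theories
satisfying the hypothesis, they therefore respect slope-$\leq h$ parts. In both
the Ext and the Tor case we obtain the corresponding morphisms among
\[
E^{i,j}_{r,c}\longrightarrow E_r^{i,j}\longrightarrow
E^{i,j}_{r,\partial}\longrightarrow E^{i,j+1}_{r,c},
\]
the last with the usual signs for a shift. They induce the natural maps on
$E_2$ pages and abutments. $\square$

\head{Remark 3.2.1.}Let $\Sigma_2\subseteq\Sigma_1\subseteq\Omega$ be Zariski
closed. Take $M=A(\Sigma_2)$, and let $F^\bullet$ instead be a resolution by
finite free $A(\Sigma_1)$-modules. The same argument gives the relative
sequence
\[
\Tor_{-i}^{A(\Sigma_1)}\bigl(H_?^j(\cD_{\Sigma_1})_{\leq h},A(\Sigma_2)\bigr)
\Rightarrow H_?^{i+j}(\cD_{\Sigma_2})_{\leq h}
\]
used in Newton's appendix to \cite{H1}.

\subsection{Proof of Theorem 1.1}

We apply Theorem 1.2 with $M=A(\Sigma)$, so it remains to check its hypothesis.
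For a slope datum, the terms of $C_\bullet$ decompose, and hence so does
$H_*(\cA)$ by Lemma 2.3.1.%
\footnote{In \cite[\S2.4]{H1}, slope data are also defined using
$L\otimes_K\bA^s$ for some $s\geq s_0$. The two definitions agree by Lemma
2.3.1: the improving operator $\tilde U$ is locally nilpotent on
$C_\bullet/(L\otimes_K\bA^s)$, so this quotient has infinite slope.}
This proves part i.

\paragraph*{The boundary and Borel--Moore cases}
We show that the terms of the $\tilde U$-stable subcomplex
$C_\bullet^\partial\subset C_\bullet$ decompose, without shrinking $\Omega$.
Then $H_*^\partial(\cA)$ decomposes, so does $H_*^{\BM}(\cA)$ by the long exact
sequence, and part ii follows.

Fix $j$, and put $X=C_j$, $X'=C_j^\partial$, $P=X_{\leq h}$ and $P'=P\cap X'$.
Let $\sK$ be the fraction field of $R$, and denote extension of scalars by a
subscript. The module $\cA$ is torsion-free, since it consists of $R$-valued
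functions. Both $X$ and $X/X'$ are sums of copies of $\cA$, so
$X\subset X_\sK$ and $X\cap X'_\sK=X'$.

Let $q\in S$ kill $P$, and put $\theta=q(\tilde U)$. We claim that $\theta$ is
bijective on $X'/P'$. It is bijective on $X/P$, so only surjectivity is in
question. By Lemma 3.1.1, the endomorphism $\theta^2$ of the vector space
$X'_\sK$ is an automorphism plus a map of finite rank. Its kernel and cokernel
therefore have the same finite dimension. The kernel is $P'_\sK$, and it meets
the image trivially because this is so in $X_\sK$. Hence
\[
X'_\sK=P'_\sK\oplus\theta^2X'_\sK.
\]
Given $\xi\in X'$, we can thus write
\[
\xi=y+\theta^2z=y'+\theta^2z',\qquad
y\in P,\quad z\in X,\quad y'\in P'_\sK,\quad z'\in X'_\sK.
\]
As $\theta$ is injective on $X_\sK/P_\sK$, we get $z-z'\in P_\sK$. So
$\theta z=\theta z'$ lies in $X\cap X'_\sK=X'$, and then
$y=\xi-\theta(\theta z)$ lies in $P'$. This proves the claim.

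Every element of $S$ divides some $q\in S$ which kills $P$, and is therefore
bijective on $X'/P'$. Since $P'$ is finite over $R$ and $S$-torsion, Lemma
2.3.1.a shows that $X'$ decomposes. $\square$

\end{document}
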